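# Triangle-free graphs with three odd cycle lengths are 3-colorable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Ning proved that every triangle-free graph with two odd cycle lengths is 3-colorable, and asked whether this remains true for three lengths. We prove that it does. The Grötzsch graph shows that three cannot be replaced by four.

## 1. Introduction

Graphs are finite and simple, and $L(G)$ is the set of odd cycle lengths of $G$.

Gyárfás [8] proved that $\chi(G)\le 2|L(G)|+2$. Gao, Huo and Ma [5] strengthened this to consecutive odd lengths. Wang, Chen and Xu [16] proved that $\chi(G)\le 2|L(G)|$ when $|L(G)|\ge2$ and $\omega(G)\le 2|L(G)|$. For triangle-free graphs, Kostochka, Sudakov and Verstraëte [11] proved that $\chi(G)=O(\sqrt{k/\log k})$, where $k=|L(G)|$.

Exact results were known for at most two lengths. A triangle-free graph is 3-colorable if $|L(G)|=1$ (Wang [15]), if $L(G)=\{5,7\}$ (Kaiser, Rucký and Škrekovski [9]), and more generally if $|L(G)|=2$ (Ma and Ning [13, Theorem 2]). Ma and Ning observed that the statement fails for four lengths and asked whether it holds for three. To my knowledge this question has remained open. We answer it.

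**Theorem.** *Every triangle-free graph with at most three odd cycle lengths is 3-colorable.*

This is best possible, since the Grötzsch graph is triangle-free and 4-chromatic with odd cycle lengths $5,7,9,11$. The proof does not use the cases of one or two lengths, and it needs no computer search. Graphs containing triangles are not treated here.

We first show that a minimal counterexample is 3-connected (§3). If it has no two disjoint odd cycles, it quadrangulates the projective plane, and we find four lengths directly (§4). Otherwise it has an induced non-bipartite theta subgraph whose removal leaves a connected non-bipartite graph (§5). Joining this theta to an odd cycle outside it produces too many lengths (§§6–7).

Several ideas come from earlier work. Non-separating odd cycles are from [12], and comparing two complementary odd cycles is central to [13]. The periodicity argument (L2) is that of Bondy–Simonovits and Verstraëte [14]. Joining a non-separating even cycle to an odd cycle appears in [6]. The reduction to quadrangulations is in the spirit of [4].

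## 2. Preliminaries

We use the following published results.

- **(C1)** (Brooks [1].) A triangle-free graph of maximum degree at most 3 is 3-colorable.
- **(C2)** (Chvátal [2].) A triangle-free graph with at most 10 vertices is 3-colorable.
- **(C3)** (Dirac [3].) Let $\{u,v\}$ be a cut of a 4-critical graph $G$. Then $uv\notin E(G)$ and $G-\{u,v\}$ has exactly two components $D_1,D_2$. With suitable numbering and $G_i=G[D_i\cup\{u,v\}]$, every 3-coloring of $G_1$ gives $u,v$ equal colors, and every 3-coloring of $G_2$ gives them different colors.
- **(C4)** (Lovász; see Kawarabayashi and Ozeki [10].) Let $G$ be internally 4-connected: it is 3-connected, and one side of every 3-separation has at most four vertices. If $G$ has no two disjoint odd cycles, then $|V(G)|\le5$, or $G$ becomes bipartite on deleting one vertex or the edges of one triangle, or $G$ embeds in the projective plane with all faces even.
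- **(C5)** (Youngs [17]; Gimbel and Thomassen [7].) A triangle-free projective-planar graph is 3-colorable if and only if it has no subgraph isomorphic to a non-bipartite quadrangulation of the projective plane.

From now on, $G$ is a counterexample to the Theorem with the fewest vertices and, subject to that, the fewest edges. Then $G$ is 4-critical. In particular it is 2-connected, has minimum degree at least 3, and has no two vertices with $N(u)\subseteq N(v)$. Also, $G-I$ is non-bipartite for every independent set $I$.

Fix a set $L=\{a<b<c\}$ of odd integers containing $L(G)$, where $a\ge5$ is the length of a shortest odd cycle. Every odd closed walk has length at least $a$. A cycle $X$ is *non-separating* if $G-X$ is connected.

**Lemma 1** (cf. [12]). *If $Y_0$ is a nonempty connected vertex set and $G-Y_0$ is non-bipartite, then $G-Y_0$ contains an induced odd cycle that is non-separating in $G$.*

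*Proof.* Take a maximal connected set $Y\supseteq Y_0$ such that $H=G-Y$ is non-bipartite. Let $X$ be a shortest odd cycle of $H$. For every $u\in N(Y)$ the graph $H-u$ is bipartite, so $N(Y)\subseteq V(X)$.

Split one such $u$ into two vertices, according to the two color classes of $H-u$. The resulting graph is bipartite, and $X$ becomes a shortest path $p_0\dots p_q$ between the two new vertices. Map vertices at distance $i\le q$ from $p_0$ to $p_i$. Map farther vertices to $p_{q-1}$ or $p_q$ by parity, and other components to an edge. This gives a homomorphism $H\to X$ fixing $X$.

Hence every 3-coloring of $G[Y\cup V(X)]$ extends to $G$. By criticality, $V(G)=Y\cup V(X)$. ∎

### Legs

Let $W,R$ be disjoint nonempty vertex sets with $G-W$ connected. A *terminal* is a vertex of $W$ with a neighbor outside $W$. A *leg system from $W$ to $R$* consists of:

- a spanning forest of $G-W$, each tree of which contains exactly one vertex of $R$;
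- for each terminal $u$, a *first edge* from $u$ to $G-W$.

The *leg* of $u$ is its first edge followed by the forest path to $R$. Its length is $r(u)\ge1$, and its last vertex is the *root* $\varphi(u)$. The roots of the system are the values of $\varphi$. Two terminals are *linked* if their roots differ. Their legs are then disjoint.

A family of $W$–$R$ paths with distinct first vertices, in which paths that meet continue together, extends to a leg system. So by Menger's theorem, if $G$ is $k$-connected and $|W|,|R|\ge k$, some leg system has at least $k$ roots. We record two more facts.

**(L1)** Adjacent terminals whose legs both have length 1 are linked, because $G$ is triangle-free.

**(L2)** On a cycle, say that a distance $d$ *occurs* if some linked pair is at distance $d$. Suppose all vertices of the cycle are terminals, and let $p$ be the least period of $\varphi$ around it. Then $p$ divides the length of the cycle and is at least the number of roots. The distances that do not occur are exactly the multiples of $p$.

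## 3. Connectivity

**Proposition 2.** *$G$ is 3-connected.*

*Proof.* Suppose $\{u,v\}$ is a cut, and use the notation of (C3). The graph $D_2$ is non-bipartite, since otherwise $u$ and $v$ could both receive the third color. A $u$–$v$ path in $G_1$ and one of opposite parity in $G_2$ form an odd cycle. We will use $|S+T|\ge|S|+|T|-1$ for nonempty finite sets of integers.

Suppose $D_i$ is non-bipartite. Lemma 1 gives a non-separating induced odd cycle $X\subseteq D_i$, say of length $q$. Take a leg system from $X$ to $\{u,v\}$ with two roots. A linked pair $y,y'$ at distance $d$ gives two $u$–$v$ paths in $G_i$. Call their two lengths a *couple*. These lengths are at least 3, differ by $q-2d$, and have sum
$$q+2(r(y)+r(y'))\ge a+4.$$
Let $P_i$ be the union of the couples. Let $\mu_i\ge a$ be the sum of its least even and least odd members.

By (L2), distances 1 and 2 occur. Distance 3 also occurs if $q=7$, and distance 4 if $q=9$. At least four distances occur if $q\ge11$. Hence $|P_i|\ge3$, and $|P_i|\ge4$ if $q\ge7$.

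*Claim. If $|P_i|=3$, then $G$ has an odd cycle of length strictly between 5 and $\mu_i$.*

Here $q=5$ and there are only two couples. So $r(y)+r(y')$ has a constant value $s_d$ on linked pairs at distance $d\in\{1,2\}$. The couples $\{s_1+1,s_1+4\}$ and $\{s_2+2,s_2+3\}$ meet. Therefore
$$1\le|s_1-s_2|\le2,\qquad \mu_i=5+2\min(s_1,s_2).$$

Write $X=y_0\dots y_4$. Suppose the terminals with one of the roots are $\{y_0,y_1\}$ or $\{y_0,y_2\}$. This set can be matched to $\{y_2,y_4\}$ or $\{y_3,y_4\}$, respectively, both at distance 1 and at distance 2. That gives $s_1=s_2$, a contradiction. So we may assume that $y_1,\dots,y_4$ share a root.

For $j=2,3$, let $\tau_j$ be the length of the $y_1$–$y_j$ path in the union of their legs. Then $\tau_j\equiv s_1+s_2\pmod 2$ and $\tau_j\le s_1+s_2-2$. Also $\tau_j\ge3$, because $r(y_1)\ne r(y_j)$. One of $\tau_2+4$ and $\tau_3+3$ is an odd cycle length. It lies between 7 and $s_1+s_2+2<\mu_i$. This proves the Claim.

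*Case 1: $D_1$ is non-bipartite and $a=5$.* Consider the two sumsets obtained by adding the members of $P_1$ of one parity to the members of $P_2$ of the other. Both lie in $\{b,c\}$. So $|P_1|=|P_2|=3$, both sumsets equal $\{b,c\}$, and $\mu_1+\mu_2=2b$. Some $\mu_i$ is at most $b$, contradicting the Claim.

*Case 2: $D_1$ is non-bipartite and $a\ge7$.* Now $|P_1|=|P_2|=4$ and both sumsets equal $L$, so $\mu_1=\mu_2=a$. Each $P_i$ has two members of each parity, since otherwise $\mu_i$ would be the sum of a couple. As both sumsets have three elements,
$$P_1=\{e,e+D,o,o+D\},\qquad e+o=a,\quad D=b-a.$$

The set $\{e,o\}$ is not a couple. So there are exactly three couples, with sums $a+D,a+D,a+2D$, and $D\ge4$. Their differences are $\{5,3,1\}$ with $q=7$, or $\{7,5,1\}$ with $q=9$. The difference $|e-o|$ is among these, and the largest is $|e-o|+D$. Hence $|e-o|=1$. Thus linked pairs at distance 1 or 2 give sum $a+D$, while those at distance $(q-1)/2$ give sum $a+2D$.

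If $q=7$, then $a=7$ and $D=4$, so linked pairs at distance at most 2 have legs of length 1. There are consecutive vertices $y,y',y''$ with $\varphi(y)\ne\varphi(y')=\varphi(y'')$. This contradicts (L1).

If $q=9$, then $\varphi$ has period 3. Number $X$ so that $y_0,y_1$ are linked. The linked pairs $y_0y_1,y_3y_4,y_6y_7$ have the same total leg length as the linked pairs $y_0y_4,y_3y_7,y_6y_1$. This gives $D=0$, a contradiction.

*Case 3: $D_1$ has a bipartition $(A,B)$.* Some $x\in A$ is adjacent to both $u$ and $v$. Otherwise color $u$ with 1, $v$ with 3, $B$ with 2, and each vertex of $A$ with an available color, contradicting (C3). Similarly, some $x'\in B$ is adjacent to both.

There is also an edge $ww'$ with $w\in A\cap N(u)$ and $w'\in B\cap N(v)$. Otherwise color these two sets with 3, the rest of $A\cup\{u\}$ with 1, and the rest of $B\cup\{v\}$ with 2. Triangle-freeness gives $w\ne x$ and $xx'\notin E(G)$. Using also $w$–$x$ and $x$–$x'$ paths in $D_1$, we get $u$–$v$ paths in $G_1$ of lengths 2, 3, an even number at least 4, and an odd number at least 5. In particular $a=5$.

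Two members of $P_2$ of equal parity now give all three lengths in $L$, including 5. Three such members would give four lengths. So $P_2$ consists of 3, one other odd number and one even number. Thus $q=5$, the couple containing 3 is $\{3,6\}$, and $\mu_2=9$. The Claim gives a 7-cycle. The path of length 6 gives a 9-cycle and a longer odd cycle. These make four lengths, a contradiction. ∎

## 4. Two disjoint odd cycles

**Lemma 3.** *Let $S$ be a 3-vertex cut and $D$ a component of $G-S$ with at least two vertices. The graph $G_D$ formed by $D$, $S$ and the edges between them is non-bipartite.*

*Proof.* Suppose $G_D$ has a bipartition $(A,B)$, with $|S\cap A|\ge2$. If $|S\cap A|=2$, every coloring of $S$ with colors from $\{1,2,3\}$ extends to $G_D$: first choose one color for $B\cap D$, then one for $A\cap D$. This contradicts criticality, so $S\subseteq A$.

A coloring of $S$ with at most two colors extends in the same way. So every 3-coloring of $G-D$ uses three colors on $S$. If two vertices of $S$ have no common neighbor in $D$, such a coloring also extends, by giving $A\cap D$ the color of the third vertex. Hence every two vertices of $S$ have a common neighbor in $D$.

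Replace $D$ by one vertex adjacent to $S$. The new graph is smaller, is not 3-colorable, and has no new odd cycle length. This contradicts the choice of $G$. ∎

**Proposition 4.** *$G$ has two disjoint odd cycles.*

*Proof.* Suppose not.

*Step 1: $G$ is a quadrangulation.* Let $S=\{p_1,p_2,p_3\}$ be a cut. At most one component of $G-S$ is a single vertex. Suppose two components $D_1,D_2$ have at least two vertices each. By Lemma 3, both $G_{D_i}$ contain odd cycles, so every component of $G-S$ is bipartite.

Call $p\in S$ *mixed* on a component $D$ if it has neighbors in both classes of $D$. Then $D+p$ contains an odd cycle. Both $D_1$ and $D_2$ have a mixed vertex. As there are no two disjoint odd cycles, only one vertex of $S$, say $p_1$, is mixed on any component. Hence $G-\{p_1,p_2\}$ and $G-\{p_1,p_3\}$ are bipartite, so $p_1p_2$ and $p_1p_3$ are edges. But then $G-N(p_1)$ is bipartite, although $N(p_1)$ is independent.

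So every 3-vertex cut leaves exactly two components, one of them a single vertex. By (C4), $G$ is projective-planar. By (C5) and criticality, $G$ is a non-bipartite quadrangulation of the projective plane.

A disc tiled by quadrilaterals is bipartite. So deleting the interior of a disc bounded by a 4-cycle leaves a non-bipartite quadrangulation. By (C5) and criticality, every such disc is a face.

*Step 2: cutting along a shortest odd cycle.* Let $C=x_0\dots x_{a-1}$ be a shortest odd cycle. It is induced and non-contractible. Cutting along $C$ gives a disc with boundary $v_0\dots v_{2a-1}$, where $v_p$ and $v_{p+a}$ are the copies of $x_p$. The vertices off $C$ are *inner*. Call the two color classes of the disc *even* and *odd*, so that $v_p$ has the parity of $p$.

A path in the disc between boundary vertices at cyclic distance $\delta$ forms an odd closed walk with an arc of $C$ of length $a-\delta$. Hence
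$$\text{every such path has length at least }\delta.\tag{1}$$

Call $p$ a *corner* if $v_p$ has no inner neighbor. Then there is a face $v_{p-1}v_pv_{p+1}u_p$ with $u_p$ inner. By (1) and Step 1, an inner vertex has at most two boundary neighbors, and only the vertices $u_p$ have two.

Choose $C$ and its numbering to minimize the number of odd inner vertices. Then every corner is even. Indeed, if $p$ were an odd corner, replace $x_p$ by $u_p$ in $C$. This moves one face to the opposite side of the disc, and replaces the odd inner vertex $u_p$ by the even inner vertex $v_{p+a}$.

Let $p$ be an even non-corner. The face on the edge $v_pv_{p+1}$ is $v_pf_pg_pv_{p+1}$, with $f_p,g_p$ inner. Let $S_p$ be the operation replacing $x_px_{p+1}$ by $x_pf_pg_px_{p+1}$. Different even non-corners give different edges of $C$, and by the description of boundary neighbors they give disjoint sets $\{f_p,g_p\}$. Three of them would give lengths $a,a+2,a+4,a+6$. So there are at most two.

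After rotating the numbering by an even amount, we may assume that $a-1$ and $2a-2$ are corners, and that one of the following holds:

1. all even positions are corners;
2. $0$ is not a corner and $a+1$ is a corner;
3. the even non-corners are $0$ and $a+1$.

(If there are two, make them copies of $x_0$ and $x_j$ with $1\le j\le(a-1)/2$.)

*Step 3: four lengths.* Put $u=u_{a-1}$ and $u'=u_{2a-2}$. Replace $x_{-3}x_{-2}x_{-1}x_0$ in $C$ by $x_{-3}u'x_{-1}x_{-2}ux_0$. This gives a cycle $C'$ of length $a+2$.

In cases 1 and 2, $v_a$ has a second inner neighbor $u_{a+1}$. So the other face on the edge $uv_a$ is $ufgv_a$ with $g$ inner. The vertex $f$ is also inner, because $u$ has degree at least 3. Moreover $f,g\notin\{u,u'\}$. Replacing $ux_0$ by $ufgx_0$ turns $C'$ into a cycle $C''$ of length $a+4$.

*Case 1.* There is likewise a face $u'f'g'v_{-1}$ with $f',g'$ inner and $g'\notin\{u,g\}$. If $f'\ne f$, it extends $C''$ to length $a+6$. If $f'=f$, then (1) applied to $v_aufu'v_{-1}$ gives $a=5$, and there is the 11-cycle
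$$x_0\,u_4\,f\,u_8\,x_4\,u_0\,x_1\,u_2\,x_3\,x_2\,u_6\,x_0 .$$

*Case 2.* We have $f_0\ne f$ by (1). Also $g_0\notin\{u,u',g\}$, by comparing boundary neighbors. So $S_0$ extends $C''$ to length $a+6$.

*Case 3.* Applying $S_0$ to $C'$ gives length $a+4$. Applying $S_{a+1}$ as well gives $a+6$, unless $g_{a+1}=u'$. In that case $a=5$, the corners are $2,4,8$, and $f_6u_8$ is an edge. It remains to find an odd cycle of length at least 11.

Consecutive inner neighbors of a boundary vertex lie on a face whose fourth vertex is inner, by the description of boundary neighbors. Going around $v_1$ and then $v_3$ therefore gives a walk $f_0,g_0,\dots,u_2,\dots,u_4$ on inner vertices. It avoids $u_8$ and contains $u_4$ only at its end.

If this walk avoids $f_6$, it contains an $f_0$–$u_4$ path $P$. Take the cycle
$$x_0\,f_0Pu_4\,x_3\,x_2\,x_1\,f_6\,u_8\,x_4\,x_0.$$
Otherwise it contains a $u_2$–$f_6$ path $P$ avoiding $u_4$. Take the cycle
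$$x_1\,u_2Pf_6\,u_8\,x_4\,x_0\,u_4\,x_3\,x_2\,x_1.$$
In both cases $P$ has odd length, and this length is at least 3 because $G$ is triangle-free. The cycle has odd length $|P|+8\ge11$.

Every case gives four odd lengths, a contradiction. ∎

## 5. An induced theta

A *theta* consists of three internally disjoint paths, its *branches*, with the same two ends. It is *odd* if it is non-bipartite.

**Lemma 5.** *Some odd theta of $G$ is disjoint from an odd cycle.*

*Proof.* Suppose not. Let $C,C'$ be disjoint odd cycles of lengths $q\le q'$. Both are induced. A component of $G-C-C'$ would have two neighbors on one of them, giving an odd theta. So $V(G)=V(C)\cup V(C')$, and each vertex has a neighbor on the other cycle. By (C2), $q'\ge7$.

Let $yy'$ be an edge of $C'$, and let $x,x'\in C$ be neighbors of $y,y'$, respectively. Then $x\ne x'$. If the odd arc of $C$ between them has length $d$, then
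$$q'+d+1\in L,\qquad q-d+3\in L.\tag{2}$$
In particular $q'\le b$.

Suppose $q'=a$. A ball of radius $(a-3)/2$ contains at least $a-2$ vertices of one cycle and $a-4$ of the other. At most $6<a$ vertices remain, so they induce a bipartite graph. The distance layers of the ball are independent. Deleting its outermost layer therefore makes $G$ bipartite, a contradiction.

So $q'=b$, and $d=c-b-1$ for all choices in (2). Choose a neighbor $\psi(y)\in C$ for each $y\in C'$. If $d=1$, then $\psi$ is a homomorphism between odd cycles, so it covers every edge of $C$. Two disjoint edges of $C$ then extend $C'$ to length $b+4>c$. Hence $d\ge3$.

Suppose $q=b$, so that the two cycles play symmetric roles. By (C1), we may assume that some $y\in C'$ has two neighbors on $C$. Both are $d$ steps from any vertex of $C$ adjacent to a neighbor of $y$ on $C'$. As $q$ is odd, only one vertex of $C$ is $d$ steps from both. So it is adjacent to both neighbors of $y$ on $C'$. The same reasoning applied to this vertex gives $2\equiv\pm2d\pmod q$. Hence $d=1$, a contradiction.

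Thus $q=a$, and (2) gives $d=3$ and $c=b+4$. Along $C'$, the map $\psi$ moves by steps $\pm3$. As $C'$ is odd, two consecutive steps have the same sign. If $a\ge7$, they give an odd cycle of length $4+(a-6)<a$. So $C=x_0\dots x_4$, and $\psi$ covers each of its five diagonals.

The diagonals $x_0x_2$ and $x_1x_3$ give two disjoint paths of length 3. With $x_2x_1$ and $x_3x_4x_0$ these form a 9-cycle. Hence $L=\{5,9,13\}$. The nine steps of $\psi$ cannot all have the same sign, so some three consecutive steps have sum $\pm3$. They give a 7-cycle, a contradiction. ∎

**Lemma 6.** *$G$ has an induced odd theta $\Theta$ such that $G-\Theta$ is connected and non-bipartite.*

*Proof.* Take a maximal connected non-bipartite vertex set $Y$ such that $H=G-Y$ contains an odd theta. Every odd theta in $H$ contains $S=N(Y)$. So $S$ lies in one block of $H$, and $H$ is 2-connected because $G$ is.

By Lemma 1, $H$ contains an induced odd cycle $X$ that is non-separating in $G$. The graph $K=H-X$ is nonempty, and each of its components meets $S$. An *ear* is a path with distinct ends on $X$ and nonempty interior in $K$. Each component of $K$ contains the interior of an ear, and every ear contains $S\setminus V(X)$. Thus $K$ is connected.

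Suppose $K$ has three neighbors on $X$. Join them by a subdivided claw with center $u\in K$. Its three ears show that $S\setminus V(X)=\{u\}$. A component of $K-u$ would have at most one neighbor on $X$ and none in $Y$, contradicting 3-connectivity. So $K=\{u\}$.

The neighbors of $u$ divide $X$ into at least three arcs, each of length at least 2. Their internal vertices have degree 2 in $H$, so they lie in $S$. Some arc forms an odd cycle with $u$. Together with an adjacent arc, it gives an odd theta that misses the interior of a third arc. This is a contradiction.

So $K$ has exactly two neighbors $s,t$ on $X$. Let $P$ be a shortest ear. List $s$, the vertices of $S\setminus V(X)$, and $t$ in their order on $P$. A component of $K-S$ would have three neighbors in this list, hence two non-consecutive ones. That would give an ear missing a vertex of $S\setminus V(X)$. So $V(K)\subseteq S$, and $H=X\cup P$ is the required theta. ∎

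## 6. The even cycle of the theta has length four

Fix $\Theta$ as in Lemma 6 and put $Y=G-\Theta$. Let its branches $B_1,B_2,B_3$ join $s$ to $t$ and have lengths $\ell_1,\ell_2,\ell_3$. Number them so that $\ell_1\le\ell_2$ and $\ell_1\equiv\ell_2\not\equiv\ell_3\pmod 2$. The even cycle $F=B_1\cup B_2$ has length $2h$. The two odd cycles have lengths $q_i=\ell_i+\ell_3$ for $i=1,2$.

Take an odd cycle $Z\subseteq Y$, of length $z$, and a leg system from $\Theta$ to $Z$ with at least three roots. Every *internal* vertex of $\Theta$, meaning every vertex other than $s,t$, is a terminal. The vertices $s,t$ may or may not be terminals.

A linked pair $u,v$ has two *detours*, each consisting of the two legs and an arc of $Z$. We use the same word for their lengths. The detours have opposite parities, are at least 3, and have sum $z+2(r(u)+r(v))$. Consequently:

**(D1)** If $\Theta$ has $u$–$v$ paths of lengths $n$ and $n+D$ with $D$ even, then $n+\omega$ and $n+\omega+D$ lie in $L$ for one of the detours $\omega$.

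**(D2)** If $\Theta$ has $u$–$v$ paths of lengths $n,n'$ of opposite parity, they extend to two odd cycles of total length
$$n+n'+z+2(r(u)+r(v))\ge n+n'+a+4.$$

Let $\Delta=\{\frac{b-a}2,\frac{c-b}2,\frac{c-a}2\}$. By (D1), if a distance $d<h$ occurs on $F$, then $h-d\in\Delta$. If $h\ge5$ and $h-1,h-2\in\Delta$, the third member of $\Delta$ is $1$ or $2h-3$. Therefore:

**(D3)** If $h\ge5$ and distances 1 and 2 occur on $F$, then no distance in $[3,h-2]$ occurs.

Call $L$ *consecutive* if $L=\{a,a+2,a+4\}$. If $1\in\Delta$ and $L$ is not consecutive, the three positive differences of $L$ are distinct. We then write $\lambda(D)$ for the smaller member of the unique pair in $L$ with difference $D$. For $D>0$, (D1) becomes $\omega=\lambda(D)-n$.

**Lemma 7.** $\ell_3\ge2$.

*Proof.* Suppose $\ell_3=1$. Then $\ell_1,\ell_2\ge4$ are even. Number $F$ cyclically with $s=0$ and $t=\ell_1$. Every $d<h$ coprime to $2h$ occurs. Indeed, steps of size $d$ form one cycle on $V(F)$, deleting the non-terminals leaves at most two pieces, and there are at least three roots.

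Suppose distance 2 does not occur. Then there are exactly three roots, and $s,t$ are not terminals. The three classes of terminals are the odd vertices, the even internal vertices of $B_1$, and the even internal vertices of $B_2$. So every odd $d<h$ occurs. If $h\ge5$, the pair $2,-2$ shows that 4 occurs too. Then $\Delta=\{h-1,h-3,h-4\}$, forcing $h=6$. But distance 5 gives a fourth member of $\Delta$. Hence $h=4$.

Suppose instead that 2 occurs and $h\ge5$. If $h=5$, then 3 occurs by coprimality. If $h\ge6$, take a linked pair $i,i+1$. One of $i-3,i+4$ is odd and hence a terminal, so 3 or 4 occurs. Both conclusions contradict (D3).

Thus $h=4$, $t=4$ and $a=5$. Distance 3 occurs, and its even detour $\omega\ge4$ gives $\omega+3=b$ and $\omega+5=c$. Also $3\in\Delta$. Hence $L=\{5,11,13\}$ or $L=\{5,9,11\}$. By (D1), linked pairs satisfy the following.

- (i) At distance 1 on $F$, the even detour is 4.
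- (ii) At distance 3, the even detour is $b-3$. For the pairs $(2,5),(2,7),(6,1),(6,3)$, which also have paths of lengths 4 and 6, the odd detour is $b-4$.

*Case $L=\{5,11,13\}$.* Distance 2 does not occur, so the classes are $\{1,3,5,7\},\{2\},\{6\}$. By (i), $r(1)+r(2)\le3$ and $r(6)+r(7)\le3$. By (ii),
$$z+2(r(2)+r(7))=15=z+2(r(6)+r(1)).$$
Adding gives $z\ge9$. So $z=11$ and these four legs have length 1. Then $(2,1)$ and $(2,7)$ have the same detours, contradicting (i) and (ii).

*Case $L=\{5,9,11\}$.* If one of the four pairs in (ii) is linked, then $z=5$, its leg lengths sum to 3, and its roots are at distance 2 on $Z$. Since $\lambda(4)=5$, we also have:

- (iii) A linked pair at distance 2 has detour 3. So its legs have length 1 and its roots are adjacent.
- (iv) The pairs $(1,5)$ and $(3,7)$ are not linked, because they have paths of lengths 3 and 7.

If $1,3$ are linked, then all odd vertices have legs of length 1. Vertex 2 is linked to both $1,5$ or to both $3,7$, with the same detours. This contradicts (i) and (ii). So all odd vertices have one root $\rho$.

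Suppose $\varphi(2)\ne\rho$. Then (i) and (ii) give $z=5$, $r(1)=r(2)=r(3)=1$ and $r(7)=2$. If $\varphi(6)\neq\rho$, the same argument gives $r(7)=1$. So $\varphi(6)=\rho$, and by symmetry we may assume that $0$ has a third root. By (iii) for $(0,6)$, the pair $(0,1)$ has detours 3 and 6, contradicting (i).

Hence $\varphi(2)=\rho$, and symmetrically $\varphi(6)=\rho$. So $0$ and $4$ have the two other roots. By (iii), $r(0)=1$ and $\varphi(0)$ is adjacent to $\rho$. Then (i) gives $r(1)=2$, and symmetrically $r(3)=2$. Now $(0,3)$ has detour 4, contradicting (ii). ∎

**Lemma 8.** *We have $h\le4$ and $\{1,\dots,h-1\}\subseteq\Delta$. If $L$ is not consecutive and $\ell_1<\ell_2$, then all terminals on $B_3$ have the same root.*

*Proof.* By Lemma 7, $G-F$ is connected and every vertex of $F$ has a neighbor in it. For the first assertion only, use a leg system from $F$ to $Z$ with at least three roots. Both (D1), for paths in $F$, and (D3) apply to it. Its period $p\ge3$ divides $2h$, so distances 1 and 2 occur. If $h\ge5$, then (D3) and (L2) force $p=3$ and $h=5$, which is impossible. So $h\le4$, and every $d<h$ occurs.

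Return to the original system. Suppose two adjacent terminals of $B_3$ are linked, with odd detour $\omega$. Then $\{q_1,q_2\}$ and $\{q_1+\omega-1,q_2+\omega-1\}$ are distinct pairs in $L$ with the same positive difference. This is impossible. ∎

**Lemma 9.** $h=2$.

*Proof.* Suppose $h\in\{3,4\}$. By Lemma 8, either $L$ is consecutive and $h=3$, or $L$ is one of the following.

| $L$ | $\lambda(2)$ | $\lambda(4)$ | $\lambda(6)$ |
|---|---|---|---|
| $L_1=\{a,a+2,a+6\}$ | $a$ | $a+2$ | $a$ |
| $L_2=\{a,a+4,a+6\}$ | $a+4$ | $a$ | $a$ |

A *cross pair* consists of an internal vertex $x$ of $B_k$, $k\in\{1,2\}$, and an internal vertex $y$ of $B_3$. Let $i,i'$ be the distances from $x$ to $s,t$ along $B_k$. If the pair is linked, let $N,N'$ be the odd cycle lengths obtained from the $x$–$y$ paths in $B_k\cup B_3$ through $s,t$, respectively. Going the other way around $F$ gives two more cycles, so
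$$N,\ N+2(h-i),\ N',\ N'+2(h-i')\in L,\qquad N+N'=q_k+z+2(r(x)+r(y)).\tag{3}$$

If no cross pair is linked, all internal vertices share a root, and $s,t$ have two other roots. We call such a system *degenerate*.

*Case 1: $L$ is consecutive.* For a cross pair, the two paths going the other way around $F$ have total length $12-\ell_k+\ell_3\ge q_1+6$. By (D2) and $2c=2a+8$, the pair is not linked. So the system is degenerate.

The vertex $s$ and its neighbor on $B_2$ are joined by paths of lengths 5 and $q_2-1$. By (D2), $q_2=a$ and that neighbor has a leg of length 1. The same holds at $t$. But $q_2=a$ gives $\ell_1=\ell_2=3$, so these two neighbors are adjacent. This contradicts (L1).

*Case 2: $L=L_2$ and $\ell_1<\ell_2$.* Here $q_2\ge a+4$. An adjacent linked pair on $B_2$ would have even detour $a-1$, hence odd detour at least 5. It would give an odd cycle of length at least $q_2+4>c$.

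So the terminals on $B_2$ share a root, as do those on $B_3$. Hence a cross pair with $k=1$ is linked. For it, $h-i,h-i'\ge2$, so $N=N'=a$. This contradicts (3).

*Case 3: $L=L_1$ and $\ell_1<\ell_2$.* By Lemma 8, there are two internal vertices $x,x'$ on $F$ that are linked to each other and to every internal vertex $y$ of $B_3$. Consider either of them.

Suppose $h\notin\{i,i'\}$. In each of the two pairs of lengths in (3), the smaller is at most $a+2$. These two smaller lengths come from paths forming an odd closed walk, so their sum is at least $2a+4$ by (D2). Equality follows. Hence $r(y)=1$ for every $y$, and $|h-i|=|h-i'|=2$. As $i+i'<2h$, we get $i=i'$. So $\ell_3$ is odd and at least 3, contradicting (L1).

Up to exchanging $s$ and $t$, we therefore have $i'=h$, $k=2$ and $q_2-q_1=2i$. Now $N=\lambda(2h-2i)\le a+2$ and $N'\le a+6$, so (3) gives $q_2\le a+4$. Thus $q_2=a+2$, $q_1=a$ and $i=1$. Consequently $x,x'$ are the neighbors of $s,t$ on $B_2$, say in this order.

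If $h=4$, then $N=a$. By (3), the legs of $x,x'$ and every $y$ have length 1. So $\ell_3=2$ by (L1), and $a=5$. Since $N=5$, the roots of $x$ and $x'$ are both adjacent to that of $y$. Hence $x,x'$ have detour 4. With their path of length 5 on $F$, this gives a 9-cycle. But $9\notin L$.

If $h=3$, then $\ell_3\ge3$ and $N=a+2=q_2$. So $N'=z+2(r(x)+r(y))\ge a+4$, which forces $N'=a+6$. The first two internal vertices $y_1,y_2$ of $B_3$ from $s$ therefore have equal leg lengths, at most 2. Their legs and the edge $y_1y_2$ show that $a=5$. The pairs $(x,y_1)$ and $(x,y_2)$ have the same detours, namely $N-2=5$ and $N-3=4$. Their sum should be $N'=11$, a contradiction.

*Case 4: $L\in\{L_1,L_2\}$, $\ell_1=\ell_2=h$, and the system is degenerate.* Let $x_i$ be the vertex of $B_1$ at distance $i$ from $s$, where $0<i<h$. By (D1), $(s,x_i)$ has detour $\lambda(2h-2i)-i$, and $(t,x_i)$ has detour $\lambda(2i)-(h-i)$. Their difference is
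$$D_i=\lambda(2h-2i)-\lambda(2i)+h-2i=r(s)-r(t)+A_i-A_i'.$$
Here $A_i,A_i'$ are lengths of arcs of $Z$ from the common root to $\varphi(s),\varphi(t)$. The parity of $A_i-A_i'$ is fixed, so it has only two possible values $\pm\kappa$.

If $h=4$, the $D_i$ take the three values $-2,0,2$, a contradiction. If $h=3$, they are $-3$ and $3$, so $r(s)=r(t)$. Apply (D2) on $B_1\cup B_3$ to $(s,x_i)$ and to $(t,x_i)$. This writes $q_1+z+2(r(s)+r(x_i))$ as a sum of two members of $L$, once using $\lambda(2)$ and once using $\lambda(4)$. The differences of $L$ are distinct, so this sum is $\lambda(2)+\lambda(4)\le2a+4$. Hence $r(x_1)=r(x_2)=1$, contradicting (L1).

*Case 5: $L\in\{L_1,L_2\}$, $\ell_1=\ell_2=h$, and some cross pair is linked.* Every linked cross pair has
$$N+N'=\lambda(2i')+\lambda(2i)\le2a+4.$$
By (3), equality holds, $q_1=z=a$, and both legs have length 1.

If $h=4$, the table shows that some $x$ has $\lambda(2i)+\lambda(2i')=2a$. This $x$ is linked to no internal vertex of $B_3$. So those vertices share a root, and the linked cross pair shows that their legs all have length 1. As $\ell_3\ge3$, this contradicts (L1). Thus $h=3$ and $L=L_2$.

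Number $F$ as $0,\dots,5$ with $s=0$ and $t=3$. Let $A\subseteq\{1,2,4,5\}$ be the nonempty set of vertices lying in linked cross pairs.

Suppose $1,5\in A$. If they were linked, they would have detour $\lambda(2)-2=a+2$. This is impossible with $z=a$ and legs of length 1. So they have a common neighbor $\rho\in Z$. Then the path $0,1,\rho,5,4,3$ and $B_3$ form a cycle of length $a+2\notin L$. Hence $\{1,5\}\not\subseteq A$, and likewise $\{2,4\}\not\subseteq A$.

It follows as before that the internal vertices of $B_3$ share a root $\rho_0$ and have legs of length 1. So there is only one, $y$, and $L=\{5,9,11\}$. By symmetry assume $1\in A$. The pair $(1,y)$ has detour $\lambda(4)-2=3$, so $\varphi(1)$ is adjacent to $\rho_0$.

Suppose $1,4$ are linked. Their paths of lengths 4 and 6 give odd detour 5. Their path of length 3 shows that the even detour is at least 6. So $r(4)\ge2$, whence $4\notin A$ and $\varphi(4)=\rho_0$. The detours are then $r(4)+2$ and $r(4)+5$, so $r(4)=3$. Now the legs of $4$ and $y$, with the path $4,5,0,y$, form a 7-cycle, a contradiction.

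Thus $\varphi(1)=\varphi(4)$ and $A=\{1,4\}$. The internal vertices have only two roots, so by symmetry $0$ has a third. The pair $(0,1)$ has detour $\lambda(4)-1=4$, and hence so does $(0,4)$. With the path $0,y,3,4$, this again gives a 7-cycle. ∎

## 7. The last two thetas

We now know that $(\ell_1,\ell_2)$ is $(1,3)$ or $(2,2)$, and that $1\in\Delta$. Write $q=q_1$.

**Lemma 10.** $(\ell_1,\ell_2)\ne(1,3)$.

*Proof.* Otherwise write $B_2=sx_1x_2t$ and $B_3=y_0y_1\dots y_{q-1}$ with $y_0=s$.

Suppose $L$ is not consecutive, so $\lambda(2)=q$. By Lemma 8 the terminals on $B_3$ share a root, so $x_1$ and $x_2$ have two other roots. The linked pair $(x_1,y_{q-2})$ has paths of lengths $q-1$ and $q+1$. Then (D1) gives a detour of length 1, which is impossible.

So $L$ is consecutive. Each of the following pairs has two paths of total length $q+4$:

- $(x_1,y_j)$ for $0\le j\le q-2$, with lengths $j+3$ and $q+1-j$;
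- their mirror images $(x_2,y_j)$ for $1\le j\le q-1$;
- $(x_1,x_2)$, with lengths 3 and $q+1$.

If such a pair is linked, then (D2) shows that $q=z=a$, both legs have length 1, and both resulting cycles have length $a+4$.

If $x_1,x_2$ shared a root, two terminals of $B_3$ would be linked to both. This gives $r(x_1)=r(x_2)=1$, contradicting (L1). So $x_1,x_2$ are linked, and the cycle lengths show that their roots are adjacent. Each of $y_1,y_2$ is linked to one of them, so $r(y_1)=r(y_2)=1$.

If $(x_1,y_2)$ is linked, its arcs on $Z$ have lengths $3$ and $a-3$. For $(x_2,y_2)$ they have lengths $2$ and $a-2$. So $\varphi(y_2)$ is adjacent to neither $\varphi(x_1)$ nor $\varphi(x_2)$, and hence equals neither.

By (L1), $y_1,y_2$ are linked. Their odd detour $\omega$ satisfies $q_2+\omega-1\le a+4$, so $\omega=3$ and their roots are adjacent. Thus the four roots are distinct. Replace $x_1x_2$ and $y_1y_2$ in $B_2\cup B_3$ by their detours of length 3. The result has length $a+6$, a contradiction. ∎

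It remains to treat $B_1=sxt$, $B_2=sx't$ and $B_3=sy_1\dots y_kt$, where $k=q-3\ge2$ is even. **From now on we vary $Z$ and the leg system, and assume three roots only when we say so.** Since $N(x)\ne N(x')$, the first edges of $x$ and $x'$ can always be given distinct ends. A path *through $Y$* is one whose interior lies in $Y$.

The $x$–$y_j$ paths of $\Theta$ have lengths $j+1,\ j+3,\ q-1-j,\ q+1-j$. Suppose there are disjoint paths through $Y$ from $x$ and $y_j$ to $Z$, meeting $Z$ only at their ends, of lengths $r,r'$. They give $N,N+2,N',N'+2\in L$ with $N+N'=q+z+2(r+r')\ge2a+4$. If $N=a$, then $b=a+2$ and $N'\ge a+4$, which is impossible. The same applies to $N'$. Hence
$$N=N'=b,\qquad c=b+2,\qquad 2b=q+z+2(r+r').\tag{4}$$
The same holds with $x'$ in place of $x$.

**Lemma 11.** *If $L$ is not consecutive, then in every leg system $y_1,\dots,y_k$ share a root.*

*Proof.* Suppose $y_i,y_{i+1}$ are linked. Give the first edges of $x,x'$ distinct ends. Each of $x,x'$ is linked to $y_i$ or $y_{i+1}$, so (4) gives $c=b+2$. Hence $b\ge a+4$.

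There is an even $x$–$x'$ path through $Y$ of length at least 4. If $x,x'$ are linked, take their even detour. Otherwise (4) gives $r(x)=r(x')$, and the union of their legs contains such a path. Together with $xsB_3tx'$ it gives $q+4\le c$. So $q=a$.

By the uniqueness of the pair with difference 2, every path through $Y$ from $x$ or $x'$ to $y_j$ has length $b-j-1$ (type $s$) or $b-a+1+j$ (type $t$).

Suppose there are two disjoint such paths, ending at $y_j,y_l$ with $j<l$. They can be completed to a cycle using $2+(l-j)$ edges of $\Theta$, and also using $a-(l-j)$ edges. For the types $(s,s),(t,t),(s,t),(t,s)$, the odd completion has length, respectively,
$$2b+a-2-2l,\qquad 2b-a+2+2j,\qquad 2b-a+2+2(l-j),\qquad 2b-a+2.$$
As $l\le a-3$, each is at least $2b-a+2>c$, a contradiction.

By Menger's theorem, one vertex $w$ separates $\{x,x'\}$ from $\{y_1,\dots,y_k\}$ in $G-\{s,t\}$. All these vertices have neighbors in the connected graph $Y$, so $w\in Y$. Let $D$ be the component of $G-\{s,t,w\}$ containing $x$. Both detours of $(y_i,y_{i+1})$ avoid $D$, and so $Z$ does too.

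Replacing the edge $y_iy_{i+1}$ by its even detour adds at least 3 edges. Replacing it by its odd detour adds at least $b-a\ge4$, as one sees by doing so in the $a$-cycle $B_1\cup B_3$.

Suppose $D\ne\{x\}$. A component of $D-x$ has three neighbors in $\{x,s,t,w\}$. So, up to exchanging $s$ and $t$, there is an $x$–$s$ path $Q$ with nonempty interior in $D$. If $Q$ contains $x'$, let it end with the edge $x's$. The cycle $Q\cup B_3\cup\{tx\}$ has length $a-1+|Q|$. There are three possibilities.

- *$|Q|$ is odd.* The cycle has length at least $b$, and the odd detour makes it longer than $c$.
- *$|Q|$ is even and $x'\notin Q$.* Then $|Q|+1,|Q|+3\in L$, so $|Q|=b-1$. The even detour gives an odd cycle longer than $c$.
- *$|Q|$ is even and $x'\in Q$.* Then $Q'=Q-s$ is an odd $x$–$x'$ path in $D$. Follow the forest from an internal vertex of $Q'$ to $Z$, and keep the part after its last visit to $Q'$. This yields paths from $x$ and from $x'$ to $Z$ whose lengths have opposite parities. Both are disjoint from the leg of the same one of $y_i,y_{i+1}$, contradicting (4).

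Hence $N(x)=\{s,t,w\}$. Likewise $N(x')=\{s,t,w\}$, a contradiction. ∎

Call an odd cycle $Z\subseteq Y$ *rigid* if there is an integer $d\ge2$ with the following property. In every leg system to $Z$ with at least three roots, the $y_j$ share a root $\rho$, and every other root is at distance $d$ from $\rho$ on $Z$.

**Lemma 12.** *If $L$ is not consecutive, every odd cycle $Z\subseteq Y$ is rigid.*

*Proof.* Take a system with at least three roots, and let $\rho$ be the root of the $y_j$. We claim that $k=2$ and $r(y_1)=r(y_2)$.

Suppose $x$ or $x'$ has a root other than $\rho$. By (4), all $r(y_j)$ are equal. So its detours to $y_j$ do not depend on $j$. Their difference is $|q-2-2j|$, and hence $k=2$.

Otherwise $s,t$ have the two other roots. For $v\in\{s,t\}$, let $f_v(n)$ be the odd one of the two numbers $n+r(v)+A$, where $A$ is the length of an arc of $Z$ from $\rho$ to $\varphi(v)$. Then $f_v(n+2)=f_v(n)+2$. Also $f_v(n)\in L$ whenever $n$ is the length of a path from $v$ along $\Theta$ and then along a leg to $\rho$.

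Put $r=r(x)$, $r_j=r(y_j)$ and $j'=k+1-j$. The leg of $x$ gives $n=r+1,\ r+3,\ r+q-1$ for both $s$ and $t$. So $f_s(r+1)=f_t(r+1)=\lambda(2)$. The leg of $y_j$ gives
$$n=r_j+j,\ r_j+j'+2\quad\text{for }s,\qquad n=r_j+j+2,\ r_j+j'\quad\text{for }t.$$

Let $\Sigma_v=\{e: f_v(r+q-1)-2e\in L\}$. Both sets contain 0. They are translates of one three-element set whose positive differences are distinct. As $j,j'$ have opposite parities, each $j$ is of exactly one of two kinds.

- *First kind: $r_j+j\equiv r+1\pmod 2$.* Then $f_s(r_j+j)$ and $f_t(r_j+j+2)$ differ by 2, so $r_j+j=r+1$. The other two lengths give $j-1\in\Sigma_s$ and $j\in\Sigma_t$.
- *Second kind: $r_j+j'\equiv r+1\pmod 2$.* Symmetrically, $r_j+j'=r+1$, $j'-1\in\Sigma_t$ and $j'\in\Sigma_s$.

If two indices are of the first kind, then $\Sigma_s+1$ and $\Sigma_t$ share two elements, so they are equal. Then $-1\in\Sigma_s$, so no third index is of the first kind. Two indices of the second kind would similarly give $\Sigma_t+1=\Sigma_s$. Hence $k\le3$, so $k=2$.

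The index 2 gives $1\in\Sigma_s$, whatever its kind. If the index 1 were of the second kind, we would get $\Sigma_s=\{0,1,2\}$, which is impossible. So $r_1=r$, and symmetrically $r_2=r$. This proves the claim.

Now let $v$ be any terminal with $\varphi(v)\ne\rho$. The pairs $(v,y_1)$ and $(v,y_2)$ have the same detours. The paths of $\Theta$ from $v$ to $y_1$ or $y_2$ have four consecutive lengths $n,\dots,n+3$. So the detours are $\lambda(2)-n$ and $\lambda(2)-n-1$. Thus $Z$ is rigid with $d=(z-1)/2$. ∎

**Lemma 13.** *$Y$ contains a rigid induced odd cycle that is non-separating in $G$.*

*Proof.* By Lemmas 1 and 12, we may assume that $L$ is consecutive. We first find a non-separating induced odd cycle $Z\subseteq Y$ such that
$$\text{in every leg system to }Z,\text{ all internal vertices of }\Theta\text{ share a root.}\tag{5}$$

Take $Z$ from Lemma 1, and suppose that in some system $x$ or $x'$ is linked to some $y_j$. By (4), $q=z=a$, and every such linked pair has legs of length 1. By (L1), the $y_j$ have at least two roots.

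Varying the first edges of $x,x'$ now shows that all their neighbors in $Y$ lie on $Z$. Give these first edges distinct ends. Varying the first edge of $y_j$ then shows the same for $y_j$.

Suppose $x,x',y_j,y_{j+1}$ have four distinct respective neighbors on $Z$. These divide $Z$ into four arcs, and some two opposite arcs have odd total length $A\ge3$. Take these two arcs, the four edges to $Z$, and $B_3-y_jy_{j+1}$. Adding a suitable one of $\{sx,tx'\}$ and $\{sx',tx\}$ gives a single cycle. It has odd length $a+3+A>c$, a contradiction.

A common neighbor of $y_j$ and $x$ (or $x'$) in $Y$ gives an odd cycle of length $j+3$ or $a+1-j$. This forces $j\in\{1,k\}$. If $k\ge4$, then $x,x',y_2,y_3$ would have four distinct neighbors. So $k=2$ and $a=5$. Write $Z=\rho_0\dots\rho_4$. By symmetry, $x$ and $y_1$ are both adjacent to $\rho_0$.

By (4), a neighbor of $x$ or $x'$ on $Z$ and a neighbor of $y_1$ or $y_2$ on $Z$ are equal or at distance 2. By triangle-freeness, we may therefore assume that the only neighbor of $y_2$ in $Y$ is $\rho_2$. Then $x,x'$ have neighbors in $Y$ only among $\rho_0,\rho_2$. Their neighborhoods are incomparable, so
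$$N(x)=\{s,t,\rho_0\},\qquad N(x')=\{s,t,\rho_2\}.$$
In turn, the only neighbor of $y_1$ in $Y$ is $\rho_0$.

The set $\{s,t,\rho_0,\rho_2\}$ is independent, so some odd cycle avoids it. That cycle must also avoid $x,x',y_1,y_2$. Apply Lemma 1 to $V(\Theta)\cup\{\rho_0,\rho_2\}$ to obtain a new $Z$. The legs of $x,x'$ to this cycle always have length at least 2. By (4), neither can be linked to any $y_j$. So (5) holds.

Now take any system to $Z$ with three roots. By (5), the internal vertices have a root $\rho$, and $s,t$ have the other two. Give the first edges of $x,x'$ distinct ends. By (5), this changes no root. We may thus assume $r(x)\ge2$.

The $s$–$x$ paths of lengths 3 and $q-1$ give odd cycles of total length
$$q+2+z+2(r(s)+r(x))\ge2a+8=2c.$$
So equality holds: $q=a$, $r(s)+r(x)=3$, and both cycles have length $a+4$. The cycle using the longer path therefore uses an arc of length 2. The same holds for $t$. Thus $Z$ is rigid with $d=2$. ∎

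**Proof of the Theorem.** Take $Z$ as in Lemma 13, and a leg system with at least three roots. Identify $V(Z)$ with $\mathbb Z_z$ so that the $y_j$ have root 0. By rigidity, the roots are exactly $0,d,-d$. In particular, 1 is not a root.

Since $Z$ is induced and non-separating, there is a path from the vertex 1 to $\Theta$ with no other vertex on $Z$. Let $w$ be its first vertex on $\Theta$ or on a leg. If $w\in\Theta$, then $w$ is a terminal, so in either case $w$ lies on a leg.

Reroute every leg containing $w$ along this path, from $w$ to 1. The resulting paths extend to a leg system. All rerouted legs had the same root, so the new system still has at least three roots, and 1 is one of them.

If the $y_j$ still have root 0, the root 1 contradicts rigidity. Otherwise they have root 1, and $d,-d$ remain roots. Rigidity then gives $\{d,-d\}=\{1+d,1-d\}$ in $\mathbb Z_z$. Summing gives $2\equiv0\pmod z$, which is false. Hence no counterexample exists. ∎
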